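# Near-Optimal Real Time Selection for Decoy-State Quantum Key Distribution in Turbulent Free-Space Channels

Claude

*Autonomous unpublished manuscript*

**Abstract.** Real time selection allows quantum key distribution over a turbulent link by keeping the intervals in which the transmissivity $\eta$ is large compared with the background yield $Y_0$. For laser pulses, however, it is not known how low the selection threshold can be. Advantage distillation has recently been proved to tolerate the most noise of any classical post-processing of single-photon BB84. Here we show that this fails for decoy-state BB84: the threshold is lower when both parties add noise to their bits before distilling them. On an aligned link we obtain a key for $\eta\ge 2.37\,Y_0$, secure against general attacks that may also act on the probe. Plain distillation followed by any one-way processing gives no key up to $2.52\,Y_0$. Conversely, once bases and intensities are announced, intervals with $\eta\le 2.118\,Y_0$ are useless to every classical post-processing. The optimal threshold is thus determined to within 0.5 dB.

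## I. Introduction

On a long free-space link, turbulence makes the transmissivity fluctuate over milliseconds, while background light and dark counts remain. The quantum bit error rate (QBER) may then be too high for quantum key distribution (QKD) on average, although it is acceptable during the peaks of transmission.

Erven *et al.* identified these peaks from the count rate [1]. Vallone *et al.* used a classical probe beam in their adaptive real time selection (ARTS) method, and obtained a positive single-photon key rate from data with an average QBER above 11% [2]. They left open the treatment of multi-photon pulses by decoy states [3]. Wang, Xu and Lo supplied it, and showed that the threshold can be fixed in advance at the transmissivity where the static key rate vanishes [4] (see [5] for an experiment). Their threshold, and their upper bound on the rate, refer to one particular one-way post-processing.

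Two-way post-processing does better. Advantage distillation with a repetition code [6] tolerates a single-photon QBER of 20% [7], and it extends the range of decoy-state BB84 [8–10]. It gives the lowest threshold for this protocol that we know of. Sun, Bhatti and Elkouss recently proved that no classical post-processing of single-photon BB84 goes beyond 20% [11] (see also [12]). This does not settle the case of laser pulses. In terms of $s=\eta/Y_0$, on an aligned link, distillation needs $s>2.52$. The 20% limit excludes only $s\le1.5$, and the intercept-resend attack only $s\le1$ [8].

Here we improve both ends of this interval. The critical value $s_*$, taken over all intensities and all classical post-processings with announced bases and intensities, satisfies

$$
1+\frac{\sqrt5}{2}\simeq 2.118\ \le\ s_*\ \le\ 2.37 . \tag{1}
$$

Both bounds follow from closed-form conditions that hold for any intensity and misalignment. Both exploit the clicks that occur when Alice has sent no photon.

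Several tools come from earlier work. Noisy preprocessing is due to Kraus, Gisin and Renner [13]. Bae and Acín combined it with advantage distillation for single photons and found no gain [14]. Lo noticed the value of vacuum events in one-way processing [15]. The Chernoff criterion for distillation is developed in [16]. Our converse uses the auxiliary-variable method of [17], in the operator form used for single photons in [11,12]. What is new is the gain from noise on vacuum events, and the operators that extend the converse to laser pulses.

## II. Setup and link model

Alice sends phase-randomized laser pulses in the four BB84 states, with signal intensity $\mu$ and some decoy intensities. Bob uses threshold detectors of equal efficiency. He replaces each double click by a random bit and keeps no other record of it, so that his measurement reduces to one on a qubit [18]. The probe sorts the pulses into finitely many bins before the bases are disclosed. All loss and background are attributed to Eve.

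For the honest link we use the standard high-loss model [8], to first order in $Y_0$ and $\eta$, where $\eta$ includes the detector efficiency. An $n$-photon pulse gives a click with probability $Y_0(1+ns)$. With matching bases it gives an error with probability $Y_0(\frac12+ne_ds)$, where $e_d<1/5$ is the misalignment. These expressions are linear in $s$, so a bin has the statistics of its mean value of $s$. Rates are asymptotic, and the losses due to sifting and testing are made negligible by biased choices.

In units of $Y_0$, the probabilities of a correct and of a wrong sifted bit are

$$
C=\tfrac12+(1-e_d)\mu s,\qquad W=\tfrac12+e_d\mu s . \tag{2}
$$

Vacuum pulses contribute $w=e^{-\mu}/2$ to each of them. Single photons contribute

$$
C_1=\mu e^{-\mu}\left[\tfrac12+(1-e_d)s\right],\qquad W_1=\mu e^{-\mu}\left[\tfrac12+e_ds\right]. \tag{3}
$$

We also define

$$
\Lambda=1-\frac{2W_1}{C_1},\qquad S=\sqrt{1-\Lambda^2},\qquad a=C_1\Lambda^2 . \tag{4}
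$$

The quantity $a$ is convex in $s$, being the square of an affine function divided by a positive affine function.

Alice and Bob measure $C$ and $W$ in each bin. A vacuum decoy and a sufficiently weak decoy bound $w$, $C_1$ and $\Lambda$ to any desired accuracy [8]. The security proof uses only these estimates. All numbers below are direct evaluations of the displayed formulas.

## III. Realization of the selection with two-sided noise

In each selected bin, Alice and Bob treat their sifted signal bits $x$ and $y$ as follows. The parameters are $u,t\in[0,1)$ and a block length $k$.

1. They permute the pairs at random and add a public random bit to both members of each pair.
2. Alice privately flips each of her bits with probability $u^2/(1+u^2)$. Bob does the same with probability $t^2/(1+t^2)$. Call the results $x'$ and $y'$.
3. For each block of $k$ pairs, Alice draws a random bit $c$ and announces $m_i=x'_i\oplus c$. Bob accepts the block if all the $m_i\oplus y'_i$ agree, and keeps their common value $c'$.
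4. They apply error correction and privacy amplification to the accepted bits.

For $u=t=0$ this is plain advantage distillation. If also $k=1$, it is ordinary threshold selection.

We first derive the rate against collective attacks, allowing Eve to choose the bin of each pulse. She may be given the photon number, and there are three cases.

For a vacuum pulse, $x$ is uniform and independent of $y$ and of Eve. Her state can therefore be prepared from $y$ alone, and we give her $y$.

For a single photon, step 1 amounts to a random $\sigma_x\otimes\sigma_x$ on the two qubits of the entanglement-based description. A random $\sigma_z\otimes\sigma_z$ before the key measurement has no effect. We may thus take the qubits to be Bell-diagonal and give Eve the purification. Let $p_{ij}$ be the probability of bit error $i$ and phase error $j$. Eve learns $x\oplus y$, and when $x=y$ she holds a pure state proportional to $\sqrt{p_{00}}|0\rangle+(-1)^x\sqrt{p_{01}}|1\rangle$. Since $p_{01}$ is at most the single-photon error rate in the conjugate basis, the overlap $1-2p_{01}/(p_{00}+p_{01})$ of these states is at least $\Lambda$. Assume $\Lambda\ge0$. A channel can always increase the overlap of two pure states, so we give Eve states $\psi_x=|\psi_x\rangle\langle\psi_x|$ with overlap exactly $\Lambda$.

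In the remaining events, namely single-photon errors and multi-photon pulses, we give her both $x$ and $y$. If only lower bounds on $w$ and $C_1$ are known, the excess is moved to this third class. In this way one model dominates every compatible attack.

Let $\rho_{xy}$ be Eve's unnormalized states in this model, with total trace $C+W$. Put $r=ut$ and $Z=(1+u^2)(1+t^2)(C+W)$. After step 2, her subnormalized states for $x'=y'$ are

$$
\begin{aligned}
Z\sigma_{00}&=\rho_{00}+t^2\rho_{01}+u^2\rho_{10}+r^2\rho_{11},\\
Z\sigma_{11}&=\rho_{11}+t^2\rho_{10}+u^2\rho_{01}+r^2\rho_{00},
\end{aligned} \tag{5}
$$

and the QBER $Q$ is given by

$$
ZQ=C(u^2+t^2)+W(1+r^2). \tag{6}
$$

Consider an accepted block with $c'=c$. Including the announcement, Eve holds $\tau_c^{\otimes k}$, where

$$
\tau_c=\frac1{1-Q}\sum_{m=0,1}|m\rangle\langle m|\otimes\sigma_{m\oplus c,\,m\oplus c}.
$$

Let $P_k$ be her least probability of error in guessing $c$. Her conditional entropy is at least her min-entropy, which is $-\log_2(1-P_k)\ge P_k$. We tell her whether $c'=c$ and neglect her entropy when $c'\ne c$. The Devetak–Winter rate [19] per selected pulse then satisfies

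$$
R\ge\frac{Y_0(C+W)}{k}\left[(1-Q)^kP_k-p_k\,h_2\!\left(\frac{Q^k}{p_k}\right)\right], \tag{7}
$$

where $p_k=(1-Q)^k+Q^k$ and $h_2$ is the binary entropy.

The quantum Chernoff theorem [20] states that $P_k^{1/k}\to\min_{0\le\lambda\le1}\mathrm{Tr}\,\tau_0^\lambda\tau_1^{1-\lambda}$. This trace is convex in $\lambda$. It is also symmetric about $1/2$, because flipping $m$ exchanges $\tau_0$ and $\tau_1$. The first term in the bracket of Eq. (7) is therefore $q^ke^{o(k)}$, with

$$
q=2\,\mathrm{Tr}\sqrt{\sigma_{00}}\sqrt{\sigma_{11}} .
$$

The second term is $O(kQ^k)$. Hence $R>0$ for some finite $k$ whenever $q>Q$.

The three classes of events occupy orthogonal subspaces, so their contributions to $Zq$ add. For the vacuum, $\rho_{xy}=\frac w2|y\rangle\langle y|$. The two operators in Eq. (5) are then $\frac w2(1+u^2)$ times $\mathrm{diag}(1,t^2)$ and $\mathrm{diag}(t^2,1)$, and they contribute $2wt(1+u^2)$. In the third class, the two coefficients of each $\rho_{xy}$ in Eq. (5) have geometric mean $r$. This class contributes $2r(C+W-2w-C_1)$.

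For correct single photons, the two operators are $C_1/2$ times $A_0=\psi_0+r^2\psi_1$ and $A_1=\psi_1+r^2\psi_0$. Each $A_j$ has trace $1+r^2$ and determinant $r^2S^2$, so

$$
\sqrt{A_j}=\frac{A_j+rS}{\sqrt{1+2rS+r^2}} .
$$

Using $\mathrm{Tr}A_0A_1=\Lambda^2(1+r^4)+2r^2$, we find the contribution $C_1[2r+(1-r)^2\Gamma]$, where

$$
\Gamma=1-\frac{S^2(1+r)^2}{1+2rS+r^2}. \tag{8}
$$

Adding the three contributions and subtracting Eq. (6) gives $Z(q-Q)$, and with it our first result.

**Key condition.** *A bin with $\Lambda\ge0$ has a positive key rate if, for some $u,t\in[0,1)$,*

$$
\Delta=(1-r)^2(C_1\Gamma-W)+2wt(1-u)^2-C(t-u)^2>0 . \tag{9}
$$

Without noise, Eq. (9) reads $a>W$, which is the condition for plain distillation with long blocks. The choice $u=0$, $t=w/C$ already relaxes it to

$$
a>W-\frac{w^2}{C} . \tag{10}
$$

The reason for the gain is that, without noise, one vacuum event in a block reveals $c'$ to Eve. Bob's noise restores an overlap of order $t$ on these events, and adds errors only at order $t^2$. Alice's noise then reduces the cost $Ct^2$ to $C(t-u)^2$. An ideal single-photon source has $w=0$, and the effect is absent.

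Table I gives three points that satisfy Eq. (9). The second row has the misalignment and intensity of [4], and the third has the intrinsic error rate assumed in [2]. Every larger $s$ also gives a key, since Bob can lower $s$ by declaring extra clicks with random values. The first row proves the upper bound in Eq. (1).

**Table I.** Points with a positive key rate.

| $e_d$ | $\mu$ | $s$ | $(u,t)$ | three terms of Eq. (9) | $\Delta$ |
|---|---|---|---|---|---|
| 0 | 0.8 | 2.37 | (0.30, 0.35) | $-0.07028+0.07706-0.00599$ | 0.0008 |
| 3% | 0.3 | 3.33 | (0.50, 0.60) | $-0.09557+0.11112-0.01469$ | 0.0009 |
| 5.6% | 0.5 | 3.75 | (0.30, 0.37) | $-0.09609+0.10996-0.01112$ | 0.0028 |

It remains to pass to general attacks. For fixed $k$, the bound (7) is continuous in the estimated parameters, so the estimates can be tested with a small fixed tolerance. On $N$ pulses, a collective attack outside a slightly larger tolerance passes the test with exponentially small probability. For the other collective attacks, the asymptotic equipartition property and leftover hashing [19] give an exponentially small secrecy parameter at any rate below (7), once the tolerance is small enough.

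We now use the postselection theorem of Nahar *et al.* [21]. It lifts such a proof to general attacks at the same asymptotic rate, provided that the protocol is permutation invariant, the decoy source is tagged above a finite photon number, and the receiver is finite-dimensional. These conditions hold here after a public random permutation of all rounds. The tagging cutoff can be taken large enough to leave the estimates within tolerance. Bob's system consists of a qubit, a no-click flag and the bin label. Since Eve was allowed to choose that label, the result covers tampering with the probe as well as photon-number splitting.

## IV. Intervals that can be discarded without loss

We now ask which intervals are useless to *every* post-processing. Alice and Bob announce their bases, the intensities and the positions of the clicks. They may then run any classical protocol with unlimited public discussion, and may process different intervals jointly. We grant them exact and trusted knowledge of $\eta$, and let the intensities depend on it. A protocol is $\varepsilon$-secure if its output is within trace distance $\varepsilon$ of the output with ideal keys.

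Consider the following attack. Eve measures the photon number $n$, and causes a click with the honest probability and the honest error rate $e_n$.

- For $n=0$, she sends half of a Bell pair. After the bases are announced she measures the other half and learns $y$.
- For $n\ge2$, she keeps one photon and forwards another, applying $\sigma_y$ to it with probability $e_n$. She learns both $x$ and $y$.
- For $n=1$, she applies $1,\sigma_x,\sigma_z$ with probabilities $1-2e_1,e_1,e_1$ and keeps the purification. When $x=y$ she holds pure states $\psi_y$ with overlap $\Lambda$. When $x\ne y$ she holds a fixed state orthogonal to both.

The attack reproduces all the honest statistics. In rounds with different bases or without a click, the data of Alice and Bob are independent.

We will replace Eve's system by a classical variable $J$. The following is a trace-distance form of the argument used in [11,12], and we prove it for completeness. In each round, let Eve's normalized state $\rho_d$ depend on classical data $d$. Suppose there are Hermitian operators $M_j$, not necessarily positive, such that $P(j|d)=\mathrm{Tr}\rho_dM_j$ is a probability distribution and

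$$
\mathrm{Tr}\,\rho_d\Big(\sum_jz_jM_j\Big)^{\!\dagger}\Big(\sum_jz_jM_j\Big)\le\sum_jP(j|d)\,|z_j|^2 \tag{11}
$$

for all complex $z_j$. Bold letters denote strings over the rounds and the corresponding tensor products.

**Replacement.** *Let $\sum_{\mathbf d}\omega_{\mathbf d}\otimes\rho_{\mathbf d}$ and $\sum_{\mathbf d}\omega'_{\mathbf d}\otimes\rho_{\mathbf d}$, with $\omega_{\mathbf d},\omega'_{\mathbf d}\ge0$, be states at trace distance at most $\varepsilon$. If every $\rho_d$ is replaced by a sample $J$ from $P(\cdot|d)$, the resulting states are at distance at most $\sqrt{2\varepsilon}$.*

To prove this, take a Hermitian observable $O=\sum_{\mathbf j}O_{\mathbf j}\otimes|\mathbf j\rangle\langle\mathbf j|$ with $\|O\|\le1$ on the new states. The observable $O'=\sum_{\mathbf j}O_{\mathbf j}\otimes M_{\mathbf j}$ has the same means on the old states. Equation (11) says that the positive matrix $[\mathrm{Tr}\rho_dM_iM_j]$ is bounded by $\mathrm{diag}\,P(\cdot|d)$, and such inequalities are preserved by tensor products. The matrix $[\mathrm{Tr}\,\omega_{\mathbf d}O_{\mathbf i}O_{\mathbf j}]$ is also positive. Therefore

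$$
\langle O'^2\rangle=\sum_{\mathbf d,\mathbf i,\mathbf j}\mathrm{Tr}(\omega_{\mathbf d}O_{\mathbf i}O_{\mathbf j})\,\mathrm{Tr}(\rho_{\mathbf d}M_{\mathbf i}M_{\mathbf j})\le\sum_{\mathbf d,\mathbf j}P(\mathbf j|\mathbf d)\,\mathrm{Tr}\,\omega_{\mathbf d}O_{\mathbf j}^2\le1,
$$

and likewise for $\omega'$. The old states have root fidelity at least $1-\varepsilon$, so they have purifications with $\|\Phi-\Phi'\|\le\sqrt{2\varepsilon}$. The two means of $O'$ then differ by at most

$$
\|\Phi-\Phi'\|\,\big(\|O'\Phi\|+\|O'\Phi'\|\big)\le2\sqrt{2\varepsilon}.
$$

Maximizing over $O$ proves the claim.

We now construct the operators for a sifted bit, with $d=(x,y)$. Define

$$
K=C-w-a,\qquad L=W-w-W_1 .
$$

For each $j\in\{0,1\}$, Eve has three mutually orthogonal projectors:

- $V_j$ projects on the vacuum record $y=j$.
- $F_j$ projects on the multi-photon record $x\ne y=j$.
- $T_j$ projects on the multi-photon record $x=y=j$, together with the vector orthogonal to $|\psi_{1-j}\rangle$ in the span of $|\psi_0\rangle,|\psi_1\rangle$.

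All three annihilate her state when $y\ne j$. When $x=y=j$, the expectations of $V_j,F_j,T_j$ are $w/C,\ 0,\ K/C$. When $x\ne y=j$, they are $w/W,\ L/W,\ 0$. Let $J$ take the values $0,1,\perp$, and set

$$
M_j=\tfrac12V_j+\alpha T_j+\beta F_j,\qquad M_\perp=1-M_0-M_1 . \tag{12}
$$

On the support of $\rho_d$, the operator $\sum_jz_jM_j$ acts as $z_\perp+(z_y-z_\perp)M_y$. Equation (11) thus reduces to $\langle M_y^2\rangle\le\langle M_y\rangle$. This inequality also forces $0\le\langle M_y\rangle\le1$, so $P$ is a probability distribution. For correct and wrong bits it reads, respectively,

$$
K\alpha(\alpha-1)\le\frac w4,\qquad L\beta(\beta-1)\le\frac w4 . \tag{13}
$$

If $J$ is 0 or 1, then $y=J$ is fixed, so $x$ and $y$ are independent given $J$. The probability of $(x,y,\perp)$ is proportional to $C-w/2-\alpha K$ for $x=y$, and to $W-w/2-\beta L$ for $x\ne y$. The bits are therefore also independent given $J=\perp$ if

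$$
\alpha K-\beta L=C-W . \tag{14}
$$

Equation (13) allows every $\alpha$ between $0$ and $\frac12(1+\sqrt{1+w/K})$, and every $\beta$ between $\frac12(1-\sqrt{1+w/L})$ and $0$. Since $C\ge W$, Eq. (14) has a solution in this range whenever

$$
2(C-W)\le K+\sqrt{K(K+w)}-L+\sqrt{L(L+w)} . \tag{15}
$$

Call an interval *faded* if Eq. (15) holds there for every intensity whose bits are not disclosed. Take any $\varepsilon$-secure protocol. Let Eve use the above attack on the faded intervals and an arbitrary attack on the others. The real and ideal outputs have the form required for the replacement, with the keys, the transcript and Eve's other systems contained in $\omega_{\mathbf d}$ and $\omega'_{\mathbf d}$. The protocol is thus $\sqrt{2\varepsilon}$-secure against an Eve who holds only $J$ and the public data of the faded intervals.

Alice and Bob can produce that situation without using those intervals. Alice draws the public data and $J$ from their known distribution and announces them. Each party then draws its own bits, which is possible because the bits are conditionally independent. This gives our second result.

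**Discarding condition.** *Every $\varepsilon$-secure post-processing can be replaced by a $\sqrt{2\varepsilon}$-secure one that discards all faded intervals and has the same distribution of key length.*

In particular, faded intervals give no key on their own, and they do not increase the rate obtainable from better intervals.

At fixed $\mu$, Eq. (15) defines a threshold in $s$. Its left side is affine in $s$. Its right side is concave, because it is concave and increasing in $K$ and $L$, while $K$ is concave and $L$ is affine. The inequality holds at $s=0$, where $C=W$. If it holds at some $s$, it therefore holds at every smaller value. For $e_d=3\%$, $\mu=0.3$, $s=2.7$, the two sides are 1.5228 and 1.5232. For $e_d=5.6\%$, $\mu=0.5$, $s=3.2$, they are 2.8416 and 2.8479.

For $e_d=0$ we can treat all intensities at once. Here $a=\mu e^{-\mu}G(s)$, with $G(s)=(s-\frac12)^2/(s+\frac12)$, and $G(s_0)=1$ at $s_0=1+\sqrt5/2$. At $s=s_0$, put

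$$
\tilde K=\frac Kw=2\mu(s_0-1)+(2\mu s_0+1)(e^\mu-1),\qquad \tilde L=\frac Lw=e^\mu-1-\mu .
$$

Since $(C-W)/w=\tilde K-\tilde L+\mu$, Eq. (15) becomes $f(\mu)\le\varphi(\tilde K)$, where

$$
f(\mu)=2\mu-\tilde L-\sqrt{\tilde L^2+\tilde L},\qquad \varphi(z)=\sqrt{z^2+z}-z .
$$

The function $\varphi$ is increasing and concave with $\varphi(0)=0$, and $\tilde K$ increases with $\mu$. The function $\sqrt{\tilde L}$ is convex, because $2\tilde L\tilde L''-\tilde L'^2=2e^\mu(\sinh\mu-\mu)\ge0$. The square root in $f$ is the Euclidean norm of the nonnegative convex pair $(\tilde L,\sqrt{\tilde L})$, so $f$ is concave.

We have $f(0.6)<0.457$, $0<f'(0.6)<0.04$ and $f'(0.65)<0$. Hence $f$ increases up to $\mu=0.6$, and $f<0.459$ everywhere. Three ranges complete the check.

- For $\mu\le0.3$, the bound $\tilde L\ge\mu^2/2$ gives $f\le1.3\mu$. Also $\tilde K\ge3.2\mu$ and $\varphi(0.96)>0.41$, so concavity gives $\varphi(\tilde K)\ge1.36\mu$.
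- For $0.3\le\mu\le0.45$, we have $f\le f(0.45)<0.42$, while $\varphi(\tilde K)\ge\varphi(1.46)>0.43$.
- For $\mu\ge0.45$, we have $\varphi(\tilde K)\ge\varphi(2.645)=0.46>f$.

This proves the lower bound in Eq. (1).

The same argument bounds the rate of an aligned link for any distribution of $\eta$. When $s>s_0$, Eve uses the attack for $s_0$ with click probability $Y_0(1+ns_0)$. With further probability $Y_0n(s-s_0)$ she forwards a photon undisturbed, keeping another if $n\ge2$. We tell Alice and Bob which case occurred, which can only help them. The clicks of the first kind can be discarded, and Eve knows the multi-photon bits of the second kind. By the conditional mutual information bound [6], each remaining click yields at most one key bit. These clicks have probability $\mu e^{-\mu}(\eta-s_0Y_0)$, and $\mu e^{-\mu}\le1/e$.

For a lower bound, Bob selects all intervals with $s\ge2.37$ and adds random clicks until the ratio for the bin is exactly 2.37. The effective background is then the mean selected transmissivity divided by 2.37, and Eq. (7) applies. The optimal rate per emitted pulse therefore satisfies

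$$
c_0\,\mathbb E\big[\eta\,\mathbf 1_{\eta\ge2.37Y_0}\big]\ \le\ R_{\rm opt}\ \le\ \frac1e\,\mathbb E\big[(\eta-s_0Y_0)^+\big], \tag{16}
$$

where $c_0>0$ does not depend on the fading distribution. Unlike the bound of [4], the upper bound covers every two-way post-processing in the class considered here.

## V. Comparison with threshold selection and plain distillation

We now prove that the points of Table I cannot be reached by a better analysis of the earlier procedures. Consider plain distillation with any block length $k\ge1$, with rejected blocks discarded, followed by an arbitrary one-way protocol. This includes one-way threshold selection [2,4], repeated parity-comparison steps and repetition codes [8–10], and any noisy preprocessing applied after the distillation.

Let Eve use the attack of Sec. IV. An accepted block is entirely correct or entirely wrong, with weights $C^k$ and $W^k$. If it contains a multi-photon pulse, Eve learns $c$. If it contains both a vacuum pulse and a single photon, the first tells her $c'$ and the second tells her $c\oplus c'$, so she again learns $c$. Thus, of the blocks with vacuum rounds studied in [10], only those made entirely of vacuum rounds keep any secrecy under this attack. On a block of correct single photons, Eve has one of two pure states with squared overlap $\Lambda^{2k}$.

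It follows that Eve has projectors $\Pi_0,\Pi_1$ such that $\Pi_j$ annihilates her state when $c\neq j$, and otherwise has expectation

$$
\kappa=1-\frac{a^k+W_1^k+2w^k}{C^k+W^k}.
$$

Bob's bit equals $c$ with probability $(1+\gamma)/2$, where $\gamma=(C^k-W^k)/(C^k+W^k)$. The operators

$$
M_j=\tfrac12\left[1+(-1)^j\frac\gamma\kappa(\Pi_0-\Pi_1)\right]
$$

define a variable $J$ that has the same distribution as $c'$ given $c$. They satisfy Eq. (11), with $d=c$, if the second moment $\gamma^2/\kappa$ of $M_0-M_1$ is at most one. This means

$$
\left(\frac aW\right)^k+\left(\frac{W_1}W\right)^k+2\left(\frac wW\right)^k\le\frac4{1+(W/C)^k}. \tag{17}
$$

In a one-way protocol, Alice computes her key and her message from her own bits. By the replacement, a key secret from Eve is then secret from a party holding the message and $J$. That party is statistically identical to Bob, so Bob cannot recover the key. The same holds in the reverse direction, since Eve identifies $c'$ at least as often as $c$.

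If $a\le W$, the left side of Eq. (17) does not increase with $k$, and the right side does not decrease. No block length therefore gives a key when

$$
a\le W\qquad\text{and}\qquad a+W_1+2w\le\frac{4CW}{C+W}. \tag{18}
$$

For $e_d=0$ and $s\le2.52$ we have $G(s)<e/2$, so $a\le W=\frac12$ for every $\mu$. In the second inequality, the left side is at most $1+\mu e^{-\mu}(G-\frac12)$ and the right side is $1+\mu s/(1+\mu s)$. It clearly holds if $G\le\frac12$. Otherwise $s>\frac32$, and it follows from $G-\frac12<1$ and $\mu e^{-\mu}\le\mu/(1+\mu)$.

At fixed $\mu$, both inequalities in (18) hold at $s=0$ and have a convex left side and a concave right side. It is thus enough to test the largest $s$. For $e_d=3\%$, $\mu=0.3$, $s=4.20$, they read $0.5362\le0.5378$ and $1.42\le1.64$. For $e_d=5.6\%$, $\mu=0.5$, $s=4.24$, they read $0.6174\le0.6187$ and $1.45\le1.98$.

Table II collects the results. The earlier converse is obtained from [11] by revealing the photon numbers and setting $e_1=1/5$.

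**Table II.** Bounds on the threshold $s=\eta/Y_0$. In the last two rows the key is drawn from the stated intensity only.

| $e_d$ | $\mu$ | useless up to, from [11] | useless up to, Eq. (15) | key from, Eq. (9) | plain distillation fails up to, Eq. (18) |
|---|---|---|---|---|---|
| 0 | free | 1.50 | **2.118** | **2.37** | 2.52 |
| 3% | 0.3 | 1.76 | **2.70** | **3.33** | 4.20 |
| 5.6% | 0.5 | 2.08 | **3.20** | **3.75** | 4.24 |

On the aligned link, the undecided range shrinks from 2.3 dB to 0.49 dB. For the parameters of the second row, the threshold of [4], computed with one-way processing and practical error correction, corresponds to $s=30$. Most of the reduction from that value is already provided by known distillation. The added noise gives a further 1.0 dB that plain distillation cannot reach.

In deep log-normal fading, the lower threshold gives an unbounded ratio of rates. Take $e_d=0$, and let $\ln s$ be Gaussian with mean $\nu$ and fixed variance $\sigma^2$. The earlier procedures treat each bin as a static channel, so they draw key only from bins whose mean exceeds 2.52. The union $B$ of these bins satisfies

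$$
0.02\,\Pr(B)\le\mathbb E[(s-2.5)\mathbf 1_B]\le\mathbb E[(s-2.5)^+].
$$

For bounded intensities, their click rate, and hence their key rate, is at most a constant times $Y_0\,\mathbb E[(s-2.5)^+]$. Our rate is at least a constant times $Y_0\Pr(s\ge2.37)$, by Eq. (16).

As $\nu\to-\infty$, both $\ln\Pr(s\ge b)$ and $\ln\mathbb E[(s-b)^+]$ equal $-(\ln b-\nu)^2/(2\sigma^2)+O(\ln|\nu|)$. Since $\ln(2.5/2.37)>0.05$, the ratio of the two rates eventually exceeds $\bar s^{\,-0.05/\sigma^2}$, where $\bar s$ is the mean of $s$.

## VI. Conclusions

We have lowered the selection threshold of decoy-state BB84 below the limit of advantage distillation, with no change in the optics and no trust in the probe. We have also found a nearby threshold below which discarding costs no key rate, whatever the classical post-processing. For an aligned link the two differ by less than 0.5 dB.

The exact threshold inside this range remains open. The converse does not cover protocols that keep bases or intensities secret, use quantum post-processing, or trust part of the background. The achievable rates are asymptotic, and in the newly opened range they are very small because long blocks are needed. Our results therefore locate the limit of real time selection, and do not establish a gain for acquisitions of realistic length.
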